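\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Thick subcategories for Brauer graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\stmod}{\operatorname{\underline{mod}}\nolimits}
\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\per}{\operatorname{per}\nolimits}
\newcommand{\thick}{\operatorname{thick}\nolimits}
\newcommand{\supp}{\operatorname{supp}\nolimits}
\newcommand{\der}{\mathcal{D}^b}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ch}{\overline}

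\begin{document}

\begin{abstract}
We classify the thick subcategories of the bounded derived category of a Brauer tree algebra, and hence of any block with cyclic defect group, by systems of subsurfaces of a sphere with holes. For Brauer graph algebras we classify in the same way the thick subcategories of perfect complexes (if the graph is bipartite or the characteristic is two) and of the stable module category (in the non-domestic case).
\end{abstract}

\maketitle

\section{Introduction}

A triangulated subcategory is \emph{thick} if it contains the direct summands of its objects. To know all thick subcategories is to know which objects can be built from which by shifts, cones and summands.

The classical answers, for finite spectra \cite{HS} and for perfect complexes over a commutative noetherian ring \cite{Neeman}, are given by supports. Benson, Carlson and Rickard \cite{BCR} found such an answer for the stable module category of a $p$-group. For other finite groups, cohomological support classifies the thick tensor ideals \cite{BCR,BIK}, but in general there are further thick subcategories; see also \cite{GS}.

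K\"ohler \cite{Koehler} obtained an answer of a different kind for finite algebraic standard triangulated categories. Their thick subcategories correspond to noncrossing partitions, as in \cite{IT}, which are invariant under the group of a covering. This applies to the stable category $\stmod\Lambda$ of a standard self-injective algebra of finite type, and it leaves two questions. One is what happens in infinite type. The other concerns $\der(\mod\Lambda)$, since the stable category only sees the thick subcategories that contain the category $\per\Lambda$ of all perfect complexes. For a Brauer tree algebra there are just two of these, while the derived category is usually wild \cite{Bautista}.

We study both questions for Brauer graph algebras. The ribbon graph of such an algebra $\Lambda$ lies in a closed oriented surface and divides it into discs, the \emph{faces}. Let $\Sigma$ be obtained by cutting a hole at every vertex and in every face. It carries a line field whose leaves run from vertex to vertex, parallel to the edges. Let $O$ be the orbifold obtained by cutting holes in the faces only, and making each vertex $v$ a cone point whose order is the multiplicity $m_v$.

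Both spaces are given hyperbolic metrics with geodesic boundary. For $O$ this requires that $\chi(O)=\sum_v 1/m_v-\#\{\text{edges}\}$ is negative, which is the non-domestic case. A \emph{region} is a component of the complement, in the interior, of finitely many disjoint simple closed geodesics. A \emph{configuration} consists of finitely many pairwise disjoint regions and finitely many pairwise disjoint simple closed geodesics which miss the regions. Each of these geodesics carries a non-empty set of \emph{colours}.

\begin{Thm}\label{thm:tree}
Let $\Lambda$ be a Brauer tree algebra with $e$ edges, so that $\Sigma$ is a sphere with $e+2$ holes, one of which lies in the face. There is a bijection between
\begin{itemize}
\item the thick subcategories of $\der(\mod\Lambda)$, and
\item the sets of pairwise disjoint regions in $\Sigma$, where a region bordering the hole in the face is declared either attached or detached.
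\end{itemize}
A thick subcategory lies in $\per\Lambda$ if and only if no region is attached.
\end{Thm}

\begin{Thm}\label{thm:graph}
Let $\Lambda$ be a Brauer graph algebra.
\begin{enumerate}
\item Suppose that the graph is bipartite or that the characteristic is $2$. The thick subcategories of $\per\Lambda$ are in bijection with the configurations in $\Sigma$ whose coloured geodesics are interior and have winding number zero. The colours are the elements of $k^\times$.
\item Suppose that $\chi(O)<0$. The thick subcategories of $\stmod\Lambda$ are in bijection with the configurations in $O$ together with a state for each boundary circle: absent, detached or attached. A circle may be attached only if it borders one of the regions and is not coloured. The colours of a geodesic are the $\Omega$-orbits of the rank one band modules along it.
\item Under both hypotheses, every thick subcategory of $\der(\mod\Lambda)$ is determined by a configuration in $\Sigma$ and a configuration in $O$, each with states for the holes in the faces.
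\end{enumerate}
\end{Thm}

We do not determine which pairs occur in (3). We also leave open the non-bipartite case of (1) in characteristic different from $2$.

The proof has two ingredients. The first extends K\"ohler's covering principle to categories covered by an infinite union of derived categories of type $A$. Such a covering misses the band objects. We control them by giving every cohomological functor a support, which is a closed set of hyperbolic geodesics. This is close in spirit to functorial filtrations \cite{Ringel}. Noncrossing arc models for thick subcategories were used before in \cite{Broomhead,GZ}, and the closest result is due to Page \cite{Page}, who treats the subcategories generated by string objects over a gentle algebra.

The second ingredient deals with wildness. We write $\Lambda=R/\omega R$, where $R$ is a ribbon graph order as in \cite{Gnedin} and $\omega$ is central. The operator of Eisenbud \cite{Eisenbud} and the Koszul object technique familiar from \cite{BIK,Stevenson} then transport thick subcategories from $\Lambda$ to $R$. The complexes over $R$ that we need lie in a Fukaya category of $\Sigma$, whose objects are known by \cite{HKK}. Surfaces and line fields for Brauer graph algebras also appear in \cite{OZ}.

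Sections \ref{sec:structure} to \ref{sec:main} contain the covering theorem. We then treat the stable case and the derived case, give an overview, and end with an application to blocks.

Throughout, $k$ is an algebraically closed field and all categories are $k$-linear. Modules are right modules. We write $\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$, and $H^*(X)=\bigoplus_nH(X[n])$ for a cohomological functor $H$. Cohomological functors are contravariant and take values in vector spaces.

\section{The structure of triangulated categories of surface type}\label{sec:structure}

Fix a finitely generated non-elementary Fuchsian group $\Gamma$ without parabolic elements, whose limit set $L$ is not the whole circle $S^1$ at infinity. Its convex core is a compact orbifold with geodesic boundary.

Let $M\subset S^1\setminus L$ be a set of \emph{marked points} which meets each component of $S^1\setminus L$ in a \emph{chain}, that is, a monotone sequence indexed by $\mathbb Z$ which converges to the two ends of the component. Between any two consecutive marked points choose a \emph{stop}. The stops before and after $p\in M$, in counterclockwise order, are $p^-$ and $p^+$. Let $E$ be the union of $L$ and the stops. It is compact, and both arcs between two distinct points of $E$ contain marked points.

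A \emph{geodesic} is a two-element subset of $S^1$. It \emph{separates} a set if both open arcs that it bounds meet this set. Two geodesics \emph{cross} if one separates the other. A \emph{chord} is a geodesic $\ch{pq}$ in $M$. An \emph{axis} is the pair of fixed points of a hyperbolic element of $\Gamma$; distinct axes have no common point. An axis is \emph{simple} if it crosses none of its translates. The images of the simple axes are the simple closed geodesics of the core. They include the boundary circles, and may be segments joining two cone points of order two.

Recall the polygon model of $\der(\mod kA_n)$. If $P_1\to\dots\to P_n$ are the indecomposable projectives and $P_0=0$, then the cones of the maps $P_i\to P_j$ represent the shift orbits of indecomposables. They correspond to the chords of an $(n+1)$-gon.

\begin{Def}
A Krull--Schmidt triangulated category $\A$ is \emph{of type $A$ on $M$} if the shift orbits of its indecomposables are indexed by the chords in such a way that, for every finite $F\subset M$ with $|F|\geq2$, the chords in $F$ span a thick subcategory $\A_F\simeq\der(\mod kA_{|F|-1})$ with its polygon model.
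\end{Def}

We call the indecomposables of $\A$ chords as well. The polygon model gives the following facts, in which shifts are suppressed.
\begin{itemize}
\item[(A1)] $\Hom^*(\ch{pq},\ch{rs})$ is one-dimensional if $\ch{pq}$ separates $\{r^+,s^+\}$, equivalently if $\ch{rs}$ separates $\{p^-,q^-\}$. Otherwise it is zero.
\item[(A2)] For $p,q,r$ in counterclockwise order there is an exact triangle $\ch{pq}\to\ch{pr}\to\ch{qr}\to$. Up to scalars, these are the only non-zero morphisms between chords with an indecomposable cone. For $p,q,r,s$ in counterclockwise order, the composite $\ch{pq}\to\ch{pr}\to\ch{ps}$ is non-zero.
\end{itemize}

\begin{Ex}\label{ex:tree}
Take a locally finite tree with vertex set $M$ whose edges are pairwise non-crossing chords. Let $\tilde A$ be the category whose objects are the edges, with a basis of morphisms consisting of the identities and the angles $\ch{pq}\to\ch{pr}$ for $p,q,r$ counterclockwise. Angles at the same vertex compose by concatenation, and other composites of angles vanish. Give the angles any additive degrees. Then $\per\tilde A$ is of type $A$ on $M$. Indeed, a finite subtree with vertex set $F$ is a full formal arc system of the disc with marked points $F$, and the Fukaya category of this disc is $\der(\mod kA_{|F|-1})$ \cite{HKK}.
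\end{Ex}

\begin{Def}
A \emph{covering} of a Hom-finite Krull--Schmidt triangulated category $\T$ consists of the following data.
\begin{itemize}
\item A compactly generated triangulated category $\hat\A$ whose subcategory $\A$ of compact objects is of type $A$ on $M$.
\item A group $G$ of exact automorphisms of $\hat\A$, with a surjection $G\to\Gamma$ and an action on $M$ that induces the action on chords. The resulting action on $M\cup L$ is required to preserve the cyclic order. It therefore extends to $E$.
\item Exact functors $\pi\colon\A\to\T$ and $\rho\colon\T\to\hat\A$ with coherent isomorphisms $\pi g\cong\pi$ and $g\rho\cong\rho$, and with natural isomorphisms
\[\Hom(\pi x,Y)\cong\Hom(x,\rho Y),\qquad \rho\pi x\cong\bigoplus_{g\in G}gx.\]
\end{itemize}
As for any push-down and pull-up functors, the unit $x\to\rho\pi x$ is the inclusion of a summand, and $\pi g\cong\pi$ permutes the summands.
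\end{Def}

\begin{Def}
A \emph{strip} $\sigma$ consists of an element $g\in G$ and non-zero morphisms $a\colon x\to y$ and $b\colon gx\to y$, where $x$ and $y$ are shifts of $\ch{p\,q}$ and $\ch{p\,gq}$. We require that the image of $g$ in $\Gamma$ is hyperbolic with axis $c=\{\xi_-,\xi_+\}$, that $p$ and $q$ lie on different sides of $c$, and that $g^ip$ and $g^iq$ converge monotonically to $\xi_\pm$ as $i\to\pm\infty$. Put $x_i=g^ix$ and $y_i=g^iy$. For a Jordan block $J$ of size $n$ with eigenvalue $\lambda\neq0$ define
\begin{align*}
X_\sigma(n,\lambda)&=\operatorname{cone}\bigl(\pi a\otimes1-\pi b\otimes J\colon(\pi x)^n\to(\pi y)^n\bigr),\\
N_\sigma&=\operatorname{cone}\bigl(a-b\colon\textstyle\bigoplus_ix_i\to\bigoplus_iy_i\bigr).
\end{align*}
The strip is \emph{primitive} if $hN_\sigma\cong N_\sigma$ holds only for $h\in\langle g\rangle$. In this case $X_\sigma(n,\lambda)$ is a \emph{band} of rank $n$, and $c$ is a \emph{band axis}. A \emph{string} is the image of a chord under $\pi$.
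\end{Def}

\begin{Def}
A category $\T$ with a covering is \emph{of surface type} if
\begin{itemize}
\item[(S1)] its indecomposable objects are the strings and the bands, and
\item[(S2)] for each non-elementary subgroup $\Delta\leq\Gamma$ with limit set $L(\Delta)$, the band axes in $L(\Delta)$ are dense among the geodesics in $L(\Delta)$.
\end{itemize}
\end{Def}

The \emph{curves} of a string or band are the $G$-translates of its chord or axis. Two curves are \emph{linked} if they cross or have a common marked point.

\section{Supports and noncrossing partitions}

Let $\T$ be of surface type, and let $H$ be a cohomological functor on $\A$. The \emph{gaps} of a finite set $F\subset M$ are the components of $S^1\setminus F$. Since $\A_F$ is locally finite, the restriction of $H$ to $\A_F$ is a direct sum of functors represented by chords \cite[Section 2]{Krause}. By (A1) each summand belongs to a pair of distinct gaps. Its total dimension is one on the chords separating these gaps, and zero on all other chords. We say that this pair of gaps \emph{occurs}. This does not depend on the decomposition.

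Let $F\subset F'$. A summand for $F'$ restricts to zero if its two gaps lie in one gap of $F$. Otherwise it restricts to a single summand, belonging to the two gaps of $F$ which contain them. One sees this by evaluating on the sides of the polygon $F$.

\begin{Def}
The \emph{support} $\supp H$ is the set of geodesics $\ell\subset E$ with the following property: whenever the two points of $\ell$ lie in different gaps of a finite set $F\subset M$, this pair of gaps occurs.
\end{Def}

\begin{Lemma}\label{lem:supp}
The support is closed among the geodesics in $E$. Every pair of gaps that occurs is joined by a geodesic of $\supp H$. A chord $x$ satisfies $H^*(x)\neq0$ if and only if it crosses a geodesic of $\supp H$.
\end{Lemma}
\begin{proof}
The first claim holds because gaps are open. For the second, exhaust $M$ by finite sets $F=F_0\subset F_1\subset\cdots$. A pair occurring for $F_j$ contains a pair occurring for $F_{j+1}$. The gaps meet $E$ in non-empty compact sets, so a nested sequence of such pairs shrinks to a geodesic of $\supp H$. For the last claim let $F$ consist of the ends of $x$.
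\end{proof}

For a strip $\sigma$ let
\[D_H\colon\bigoplus_iH^*(y_i)\longrightarrow\bigoplus_iH^*(x_i)\]
be the map induced by $a-b$. Call it \emph{degenerate} if it has a non-zero kernel, or if its image is annihilated by a non-zero linear form which vanishes on almost all $H^*(x_i)$.

\begin{Lemma}\label{lem:zigzag}
Let $c$ be the axis of $\sigma$.
\begin{enumerate}
\item $D_H$ is degenerate if and only if a geodesic of $\supp H$ crosses $c$.
\item If no geodesic of $\supp H$ crosses $c$ or has a point in common with $c$, then $D_H$ is bijective.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $F_n=\{g^ip,g^iq\mid |i|\leq n\}$. The zigzag $x_{-n},y_{-n},\dots,y_{n-1},x_n$ triangulates this polygon. Two gaps contain $\xi_\pm$, and we call the others inner. Decompose $H$ on $\A_{F_n}$. Each summand is non-zero on an interval of the zigzag, namely on the chords between its two gaps. Inside this interval $a$ and $b$ induce isomorphisms, since their cones are sides of the polygon which do not separate the two gaps.

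On such a summand there are three possibilities for $D_H$. If both ends of the interval are of the form $y_i$, it is surjective with one-dimensional kernel. If both ends are of the form $x_i$, it is injective, and the linear form annihilating its image is non-zero at every $x_i$ of the interval. If the ends are of different kinds, it is bijective. The intervals which avoid $x_{\pm n}$ and have ends of the same kind are exactly those belonging to two inner gaps on different sides of $c$.

A kernel vector or a linear form as in the definition of degeneracy is concentrated strictly between $x_{-n}$ and $x_n$ for large $n$. So $D_H$ is degenerate if and only if, for some $n$, two inner gaps on different sides of $c$ occur. With Lemma \ref{lem:supp} this proves (1).

In (2), injectivity follows from (1). Suppose that $H^*(x_j)$ is not contained in the image. Then for every large $n$ some interval contains $x_j$ and one of $x_{\pm n}$. This gives geodesics in $\supp H$ which cross $x_j$ and have ends approaching $\xi_+$ or $\xi_-$. The geodesics of $\supp H$ crossing $x_j$ form a compact set, so one of them has a point in common with $c$. This is a contradiction.
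\end{proof}

Now let $H$ be a cohomological functor on $\T$. Then $\supp H\pi$ is $G$-invariant. Put $V=H^*(\pi y)$ and $U=H^*(\pi x)$, and let $\alpha,\beta\colon V\to U$ be induced by $a,b$. The isomorphisms $\pi g^i\cong\pi$ identify $D_{H\pi}$ with
\[\alpha-t\beta\colon V[t^{\pm1}]\longrightarrow U[t^{\pm1}].\]
We use such functors to test membership. An object $X$ lies in a thick subcategory $\cS$ if every cohomological functor which vanishes on $\cS$ also vanishes on $X$. To see this, take $H=\Hom_{\T/\cS}(-,X)$.

\begin{Prop}\label{prop:band}
Let $X=X_\sigma(n,\lambda)$ be a band with axis $c$.
\begin{enumerate}
\item $H^*(X)=0$ if and only if $\alpha-\lambda\beta$ is bijective. In particular, $\thick(X)$ does not depend on $n$.
\item If $H^*(X)=0$, then no geodesic of $\supp H\pi$ crosses $c$.
\item If $D_{H\pi}$ is bijective, then $H^*(X)=0$. This is the case if no geodesic of $\supp H\pi$ crosses $c$ or equals $c$.
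\end{enumerate}
\end{Prop}
\begin{proof}
(1) The map $V^n\to U^n$ in the long exact sequence is triangular with diagonal entries $\alpha-\lambda\beta$.

(2) Let $v(t)$ be a non-zero element of the kernel of $\alpha-t\beta$. After dividing by a power of $t-\lambda$ we have $v(\lambda)\neq0$, so $\alpha-\lambda\beta$ is not injective. A linear form as in the definition of degeneracy gives a non-zero $\varphi(t)\in U^*[t^{\pm1}]$ with $\varphi(t)(\alpha-t\beta)=0$. The same division shows that $\alpha-\lambda\beta$ is not surjective. Now apply Lemma \ref{lem:zigzag}(1).

(3) For the first claim reduce modulo $t-\lambda$. If a geodesic of the support has exactly one point in common with $c$, then its translates under powers of $g$ accumulate at $c$, and $c$ lies in the support. So the second claim follows from Lemma \ref{lem:zigzag}(2).
\end{proof}

For $B\subset M\cup L$ let $B^+$ be obtained by replacing each marked point $p$ by $p^+$. An object $N\in\hat\A$ is \emph{thin along} a curve $c$ if, for every chord $z$, the space $\Hom^*(z,N)$ is one-dimensional when $z$ crosses $c^+$ and zero otherwise. Then $\Hom(-,N)$ has support $\{c^+\}$.

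\begin{Lemma}\label{lem:thin}
\begin{enumerate}
\item Chords are thin along themselves, and $N_\sigma$ is thin along the axis of $\sigma$. We have $\rho X_\sigma(n,\lambda)\cong\bigoplus_{h\in G/\langle g\rangle}(hN_\sigma)^n$.
\item A morphism between two objects that are thin along the same curve is invertible as soon as it is non-zero on $\Hom(z,-)$ for one chord $z$.
\item A thin direct summand of $\bigoplus_jC_j$ is a direct summand of some $C_j$.
\item Let $N$ and $N'$ be chords or of the form $N_\sigma$. If their curves are distinct and not linked, then $\Hom^*(N,N')=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) For chords this is (A1). Let $z=\ch{rs}$. The members of the infinite zigzag on which $\Hom^*(z,-)$ is non-zero are those separating $\{r^-,s^-\}$. They form a finite interval, inside which $a$ and $b$ induce isomorphisms. Its ends are of the same kind exactly when $z$ crosses the axis. So $N_\sigma$ is thin. The image under $\rho$ of the morphism defining the band splits along the cosets of $\langle g\rangle$, and on each coset $J$ is removed by a change of basis.

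(2) On every sufficiently large $\A_F$ both objects represent shifts of one chord. A non-zero morphism between such shifts is invertible. So our morphism is invertible on all compact objects.

(3) Choose a chord $z$ with $\Hom(z,N)\neq0$ for the thin summand $N$. As $z$ is compact, some composite $N\to C_j\to N$ is non-zero on this space. Apply (2).

(4) If $N$ is a chord, this follows from the thinness of $N'$. If $N=N_\sigma$, put $H=\Hom(-,N')$. The only geodesic of $\supp H$ neither crosses the axis nor has a point in common with it. Hence $D_H$ is bijective, and only finitely many $H^*(x_i)$ and $H^*(y_i)$ are non-zero. The long exact sequence of $N_\sigma$ gives $H^*(N_\sigma)=0$.
\end{proof}

By (1) and (3), the curves of an indecomposable $Y$ are determined by $\rho Y$. The direct sum decomposition of $\rho Y$ is also a product decomposition, because $\Hom(z,\rho Y)$ is finite-dimensional for each compact $z$.

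\begin{Def}
The \emph{colour} of a band $X$ with a simple axis is $\thick(X)$.
\end{Def}

\begin{Lemma}\label{lem:colour}
Let $X$ and $X'$ be bands of rank one with the same simple axis $c$. If $\Hom^*(X,X')\neq0$, then $X$ is a shift of $X'$. Hence the colours of $c$ correspond to the shift orbits of bands of rank one with axis $c$, and bands of different colours are orthogonal.
\end{Lemma}
\begin{proof}
Write $X=X_\sigma(1,\lambda)$ and $H=\Hom(-,X')$. No curve of $X'$ crosses $c$, so $D_{H\pi}$ is not degenerate. In each degree, $V$ and $U$ are finite-dimensional, and $\alpha-t\beta$ and its transpose are both injective. So $V$ and $U$ have the same dimension in each degree. Since $\alpha-\lambda\beta$ is not bijective, it has a non-zero kernel. After shifting $X'$, we obtain $f\colon X\to X'$ whose composite with $\pi y\to X$ is non-zero.

Thus some component $N_\sigma\to N'$ of $\rho f$ is non-zero on $\Hom(y,-)$. By Lemma \ref{lem:thin}(4) the summand $N'$ is thin along $c$, and by Lemma \ref{lem:thin}(2) this component is invertible. Since $h\rho\cong\rho$ naturally, for every $h\in G$ some composite
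\[hN_\sigma\longrightarrow\rho X\xrightarrow{\rho f}\rho X'\longrightarrow hN_\sigma\]
is invertible. By primitivity, $\rho X$ and $\rho X'$ both contain each isomorphism class $hN_\sigma$ exactly once, and they have no other summands. Morphisms between different classes vanish on all $\Hom(z,-)$, again by Lemma \ref{lem:thin}(2) and (4). So $\rho f$ is diagonal and invertible on these functors. The cone of $f$ is therefore killed by $\rho$, and it is zero by (S1). The last statement follows with Proposition \ref{prop:band}(1).
\end{proof}

\begin{Def}
A \emph{block} is a subset of $M\cup L$ of one of three kinds:
\begin{itemize}
\item the closure of a subset of $M$ with at least two elements,
\item the limit set of a non-elementary subgroup of $\Gamma$,
\item a band axis.
\end{itemize}
An \emph{invariant noncrossing partition} is a $G$-invariant set $\cP$ of blocks such that distinct blocks have no common marked point, and no geodesic in one of them crosses a geodesic in another. A \emph{colouring} $\kappa$ assigns a non-empty set of colours to each $G$-orbit of blocks of the third kind.

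A chord \emph{belongs} to a block $B$ if it lies in $B$. A band axis \emph{belongs} to $B$ if it equals $B$, or if it lies in $B$ and separates $B$. Let $\T(\cP,\kappa)$ consist of the finite sums of strings and bands whose curves belong to blocks of $\cP$, where on a block of the third kind only the colours prescribed by $\kappa$ are allowed.
\end{Def}

A curve belongs to at most one block of $\cP$, and curves belonging to different blocks are not linked.

\section{Thick subcategories of triangulated categories of surface type}\label{sec:main}

\begin{Thm}\label{thm:cover}
Let $\T$ be of surface type. Then $(\cP,\kappa)\mapsto\T(\cP,\kappa)$ is a bijection between
\begin{itemize}
\item the coloured invariant noncrossing partitions, and
\item the thick subcategories of $\T$.
\end{itemize}
\end{Thm}

\begin{Lemma}\label{lem:connected}
Let $\cC$ be a set of curves which is connected under linking, and let $B$ be the closure of the set of their ends. A geodesic $\ell$ which separates $B$ and has no marked end in $B$ crosses a member of $\cC$.
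\end{Lemma}
\begin{proof}
Otherwise each member lies in one of the two closed arcs bounded by $\ell$. If $\ell$ itself is a member, it is an axis linked to no other member. Then $B=\ell$, which is absurd. So each member lies in exactly one of the arcs. Members in different arcs are not linked. Hence $B$ lies in one closed arc, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
\emph{Every thick subcategory $\cS$ has the required form.}
Divide the curves of the indecomposables of $\cS$ into components under linking. For each component $\cC$ let $B$ be the closure of its ends.

Each such $B$ is a block. Suppose first that $\cC$ contains a chord. The element $g$ of a strip with axis in $\cC$ preserves $\cC$, and its powers move the marked points of $B$ towards the ends of this axis. So $B$ is the closure of $B\cap M$. Suppose next that $\cC$ consists of at least two axes. Its stabiliser $\Delta$ in $\Gamma$ contains their hyperbolic elements and is non-elementary. We have $B\subseteq L(\Delta)$, and equality holds since $B$ is closed and $\Delta$-invariant. In the remaining case $B$ is a band axis.

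Blocks $B,B'$ of different components $\cC,\cC'$ have no common marked point. If a geodesic in $B$ separated $B'$, it would cross a member $c'$ of $\cC'$ by Lemma \ref{lem:connected}. Then $c'$ would separate $B$ and hence cross a member of $\cC$, which is impossible. So the blocks form an invariant noncrossing partition $\cP$. Let $\kappa$ record the colours of the bands of $\cS$ on the blocks of the third kind. Then $\cS\subseteq\T(\cP,\kappa)$.

For the converse inclusion let $X\in\T(\cP,\kappa)$ be indecomposable, with a curve $c$ belonging to $B$. If $B$ is of the third kind, then $X\in\cS$ by the definition of colours. Otherwise let $H$ be a cohomological functor vanishing on $\cS$. By Lemma \ref{lem:supp} and Proposition \ref{prop:band}(2), no geodesic of $\supp H\pi$ crosses a curve of $\cS$. By Lemma \ref{lem:connected}, no geodesic of $\supp H\pi$ separates $B$. So none crosses $c$, and none equals $c$ if $c$ is an axis. Lemma \ref{lem:supp} or Proposition \ref{prop:band}(3) gives $H^*(X)=0$. Thus $X\in\cS$.

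\emph{Every $\T(\cP,\kappa)$ is thick.}
It is closed under shifts and summands. Let $f\colon Y_1\to Y_2$ be one of its morphisms and $Z$ an indecomposable summand of the cone. Group the thin summands of $\rho Y_1$ and $\rho Y_2$ according to the blocks to which their curves belong. By Lemma \ref{lem:thin}(4), and since these sums are also products, $\rho f$ is diagonal for this grouping. So $\rho(\operatorname{cone}f)=\bigoplus_BC_B$, where $\Hom^*(z,C_B)=0$ for every chord $z$ that does not separate $B^+$.

Let $N$ be a thin summand of $\rho Z$, along the curve $c$. By Lemma \ref{lem:thin}(3) it is a summand of some $C_B$. If an end of $c^+$ were outside the closed set $B^+$, a short chord around this end would cross $c^+$ without separating $B^+$. Hence $c\subseteq B$. If $c$ is a chord, or an axis separating $B$, then $Z\in\T(\cP,\kappa)$.

Suppose that $c$ is an axis which does not separate $B$. Then it separates no block of $\cP$. So it is simple and crosses no curve of $\T(\cP,\kappa)$. Let $Y$ be an indecomposable summand of $Y_1\oplus Y_2$ with $\Hom^*(Z,Y)\neq0$; it exists because $Z$ is a summand of the cone. If $c$ were not a curve of $Y$, then Lemma \ref{lem:zigzag}(2) would apply to every thin summand of $\rho Y$, and Proposition \ref{prop:band}(3) would give $\Hom^*(Z,Y)=0$. So $c$ is a curve of $Y$, and it must be a block of the third kind. By Lemma \ref{lem:colour}, $Z$ has the colour of $Y$. Again $Z\in\T(\cP,\kappa)$.

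\emph{The subcategory determines $(\cP,\kappa)$.}
It suffices to show that the curves belonging to a block $B$ form a connected set whose ends are dense in $B$. This is clear for the first and third kind. Let $B=L(\Delta)$. Each point of $B$ is an end of a geodesic in $B$ separating $B$. This is an open condition, so density follows from (S2). If two axes belong to $B$ and do not cross, then a non-empty open set of geodesics in $B$ crosses both. By (S2) it contains a band axis. Finally, $\kappa$ is determined by Lemma \ref{lem:colour}.
\end{proof}

We translate this to the core. Call $\cP$ \emph{saturated} if each chain which meets a block is contained in it. A boundary circle of the core is then \emph{absent} if its chains lie in no block, \emph{detached} if the closure of each of its chains is a block, and \emph{attached} otherwise.

\begin{Prop}\label{prop:regions}
The coloured saturated invariant noncrossing partitions correspond bijectively to the configurations in the core whose coloured geodesics come from band axes, together with a state for each boundary circle. An attached circle must border one of the regions and must not be coloured.
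\end{Prop}
\begin{proof}
Let $B$ be a block which is neither an axis nor the closure of one chain, and let $\Delta$ be its stabiliser in $\Gamma$. We claim that $\Delta$ is non-elementary and $B\cap L=L(\Delta)$. This is clear for blocks of the second kind. For the first kind, an element of $\Gamma$ which maps one chain of $B$ to a chain of $B$ lies in $\Delta$. So $\Delta$ contains the stabilisers of at least two chains, and $B$ contains finitely many $\Delta$-orbits of chains. The claim follows.

The convex hulls of the sets $B\cap L$ have pairwise disjoint interiors. Thus the core of $\Delta$ has finite area, and $\Delta$ is finitely generated \cite[Theorem 10.1.2]{Beardon}. Its hull is therefore bounded by finitely many $\Delta$-orbits of axes. These axes, for all blocks together, do not cross. Hence the interiors of the hulls project to pairwise disjoint regions. A chain in $B$ faces a side of the hull, so an attached circle borders the corresponding region. The blocks of the third kind project to disjoint simple closed geodesics. Such a block crosses no other block precisely when it misses the regions and is not an attached circle.

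Conversely, each lift of a region is the interior of the hull of the limit set of its stabiliser. Add to this limit set the adjacent chains over attached circles. Together with the chains over detached circles and the lifts of the coloured geodesics, this recovers the partition.
\end{proof}

\section{The stable case}\label{sec:stable}

A \emph{Brauer graph} is a finite connected ribbon graph with at least one edge and with multiplicities $m_v\geq1$ at the vertices. Its quiver $Q$ has a vertex for each edge and an arrow for each angle between consecutive half-edges. A path of length two either turns around a vertex or runs along a face. Paths running along a face are called \emph{antipaths}. Put
\[R=kQ/(\text{antipaths of length two}).\]
For a half-edge $h$ at $v$, let $C_h$ be the cycle which starts at $h$ and turns $m_v$ times around $v$. The Brauer graph algebra is
\[\Lambda=R/(C_h-C_{h'}\mid\{h,h'\}\text{ an edge}).\]
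In this section we assume $\chi(O)<0$, and $\Gamma$ is the Fuchsian group with core $O$.

\begin{Prop}\label{prop:stable}
The category $\stmod\Lambda$ is of surface type for $\Gamma$, and every axis is a band axis. The group $G$ contains an element $\nu$ which moves all marked points one step in the same direction.
\end{Prop}
\begin{proof}
\emph{The covering.} The graph lifts to a tree $T$ in the hyperbolic plane. The faces of $T$ correspond to the components of $S^1\setminus L$. At each vertex of $T$ choose one angle, called \emph{cut}, so that every face has infinitely many cut angles in both directions. This is possible because there are countably many faces and each passes infinitely many vertices in both directions.

Let $\hat\Lambda$ be the category with objects $(e,i)$, for $e$ an edge of $T$ and $i\in\mathbb Z$. Its arrows are the lifts of the angles, where a cut angle raises the degree $i$ by one, and its relations are lifted from $\Lambda$. As $T$ is a tree, two choices of cuts differ by a coboundary. Hence every element of $\Gamma$ lifts to $\hat\Lambda$. The lifts form a central extension $G$ of $\Gamma$ by the group generated by $\nu\colon(e,i)\mapsto(e,i+1)$. It acts freely on $\hat\Lambda$, with quotient $\Lambda$. Let $\hat\A$ be the stable category of all $\hat\Lambda$-modules, so that $\A=\stmod\hat\Lambda$. Let $\pi$ and $\rho$ be push-down and pull-up \cite{Gabriel}.

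\emph{Type $A$.} Pull each vertex of $T$ through its cut angle to the circle. This gives a set $M$ of marked points and a tree as in Example \ref{ex:tree}. For a suitable orientation, the category $\tilde A$ of that example is given by the degree zero part of $\hat\Lambda$. We have $\A\simeq\per\tilde A$ by the argument of Happel \cite{Happel}, which we recall.

Let $P_e$ be the projective $\tilde A$-module at $e$, placed in degree zero. Then $\Omega P_e$ is the injective $\tilde A$-module at $e$ in degree one, and $\Omega^nP_e$ lives in positive degrees for $n\geq1$. So there are no stable morphisms of non-zero degree between the $P_e$. A morphism between them cannot factor through a projective unless it is zero. By \cite{Keller} they generate a thick subcategory equivalent to $\per\tilde A$. By the choice of cuts, all antipaths in $\tilde A$ are finite, so its simple modules have finite projective and injective dimension. Thus the $P_e$ generate all finite-dimensional modules in degree zero. Applying $\Omega^{\pm1}$ repeatedly, they generate those in every degree.

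\emph{The action of $G$.} The tree cuts the disc into polygons, each containing one stop. A polygon corresponds to a maximal run of uncut angles along a face. It therefore corresponds to a doubly infinite antipath $m$ of $\hat\Lambda$, namely the one which meets degree zero in this run. The arrows of $m$ form a minimal exact complex of projective modules. Let $U_m$ be one of its modules of cycles; it is uniserial.

Let $S_u$ be the simple module at an object $u$ of $\hat\Lambda$. Then $\Hom^*(U_m,S_u)\neq0$ if and only if $m$ passes through $u$. Moreover $\Hom^*(P_f,S_{(e,0)})\neq0$ if and only if $f=e$. By (A1), the two stops of the chord $S_{(e,0)}$ are those of the two polygons adjacent to $e$. It follows that the chord $U_m$ separates the stop $m$ from all other stops. Hence, for every chord $z$, we have $\Hom^*(U_m,z)\neq0$ exactly when $m\in z^+$.

As $gU_m$ is a shift of $U_{gm}$, the action of $G$ on chords is induced by its action on antipaths. The antipaths of consecutive polygons along a face differ by $\nu^{-1}$. Since $G$ commutes with $\nu$ and permutes the faces as $\Gamma$ does, it preserves the cyclic order on $M\cup L$. So we have a covering, and $\nu$ acts as claimed. We also see that the ends of $S_{(e,i)}$ lie in the two faces adjacent to $e$.

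\emph{Strings and bands.} The non-projective indecomposable $\Lambda$-modules are string modules and band modules \cite{WW,BR}. The former are push-downs. A band lifts to a doubly infinite string in $\hat\Lambda$, whose stabiliser is a cyclic group $\langle g\rangle$. No element of $G$ reverses this string, since $G$ acts freely on objects and arrows. The peaks and deeps of the string lie over the consecutive edges of a line in $T$, which defines the axis $c$ of $g$.

Let $x$ be the simple module at a deep, and let $y$ be the string module from $x$ to $gx$, with inclusions $a\colon x\to y$ and $b\colon gx\to y$. The band modules are the cokernels of the monomorphisms $\pi a\otimes1-\pi b\otimes J$, and $N_\sigma$ is the module of the infinite string. A stable isomorphism $hN_\sigma\cong N_\sigma$ preserves top and socle, which determine the string. This gives primitivity.

We check that $(g,a,b)$ is a strip. The ends of $x$ lie on different sides of $c$. Name them so that $\xi_-,q,\xi_+,p$ are in counterclockwise order. The cones of $a$ and $b$ are string modules, so by (A2) the chord $y$ shares an end with $x$ and one with $gx$. The three chords have no common end. Otherwise one of $a,b$ would factor through the other, by (A1) and (A2), although $x$ and $gx$ are non-isomorphic simple modules. By (A2) two cases remain. Either $y=\ch{p\,gq}$ and $g$ moves both $p$ and $q$ towards $\xi_+$, or $y=\ch{gp\,q}$ and $g$ moves both towards $\xi_-$. As $\Gamma$ is non-elementary, $g$ preserves at most one face. So it moves at least one of $p,q$ towards $\xi_+$, and we are in the first case. The monotone sequences $g^ip$ and $g^iq$ converge to fixed points of $g$ in $L$, that is, to $\xi_\pm$. This proves (S1).

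Finally, consider the line in $T$ defined by an arbitrary axis. Declare its edges to be peaks and deeps alternately, and join each peak to the adjacent deeps by the paths around their common vertices. This is a periodic string, so it defines a band. Since the axes of $\Delta$ are dense among the geodesics in $L(\Delta)$, we obtain (S2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}(2)]
Every chord is linked with its image under $\nu$. So $\nu$ preserves each block of the first kind, and every invariant noncrossing partition is saturated. Apply Theorem \ref{thm:cover}, Proposition \ref{prop:regions} and Lemma \ref{lem:colour}.
\end{proof}

\begin{Ex}
For a dihedral $2$-group of order at least $8$ in characteristic $2$, the orbifold $O$ is an annulus with one cone point. Its only region is the interior, and its only simple closed geodesics are the boundary circles. We recover the specialisation closed subsets of two projective lines meeting in a point, as in \cite{BCR}. The region is the common point. Each circle supplies the other closed points of one line, through its colours and the detached state. Attaching it gives the whole line.
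\end{Ex}

\section{The derived case}\label{sec:derived}

In this section we assume that the graph is bipartite or that $k$ has characteristic $2$. Choose signs $\varepsilon_v\in\{\pm1\}\subset k$ with $\varepsilon_v=-\varepsilon_w$ for adjacent vertices, and put
\[\omega=\sum_v\varepsilon_v\sum_{h\text{ at }v}C_h\in R.\]
The algebra $R$ has a basis consisting of the idempotents and the paths around vertices. From this basis one reads off that $\omega$ is central and not a zero divisor, and that $\Lambda=R/\omega R$.

Let $i_*$ be restriction from $\Lambda$ to $R$, and let $i^*=-\otimes_R^{\mathbf L}\Lambda$ be its left adjoint on derived categories. Let $S$ be the sum of the simple $\Lambda$-modules, and put $\cN=\thick(i_*S)\subset\mathcal D(R)$. The complex of bimodules $\Lambda\otimes_R^{\mathbf L}\Lambda$ has cohomology $\Lambda$ in degrees $0$ and $-1$, and no other. Its truncation triangle gives a morphism of bimodules $\theta\colon\Lambda\to\Lambda[2]$ in the derived category. We obtain exact triangles
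\begin{equation}\label{eq:triangles}
i^*i_*X\longrightarrow X\xrightarrow{\ \theta\ }X[2]\longrightarrow,
\qquad
Y\xrightarrow{\ \omega\ }Y\longrightarrow i_*i^*Y\longrightarrow,
\end{equation}
in which the first morphism is the counit. Both $\theta$ and $\omega$ are natural transformations of exact functors, so the objects on which they act nilpotently form thick subcategories. Let $\mathcal D_0\subseteq\der(\mod\Lambda)$ be this subcategory for $\theta$. It contains $\per\Lambda$, since $\Hom(\Lambda,\Lambda[2])=0$.

\begin{Prop}\label{prop:transfer}
\begin{enumerate}
\item The maps $\cS\mapsto\thick(i_*\cS)$ and $\mathcal U\mapsto\thick(i^*\mathcal U)$ are mutually inverse bijections between the thick subcategories of $\mathcal D_0$ and those of $\cN$.
\item Let $\cS\subseteq\der(\mod\Lambda)$ be thick. A complex $X$ lies in $\cS$ if and only if $i_*X\in\thick(i_*\cS)$ and the image of $X$ in $\stmod\Lambda$ lies in the thick subcategory generated by the image of $\cS$.
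\item If $\Lambda$ is a Brauer tree algebra, then $\mathcal D_0=\der(\mod\Lambda)$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The counit is a split epimorphism on every object $i^*Y$, so $\theta$ vanishes there. For $Y\in\cN$ the complex $i^*Y$ has finite-dimensional cohomology by \eqref{eq:triangles}. Hence $i^*\cN\subseteq\mathcal D_0$.

By the octahedral axiom, the cone of $\theta^n$ on $X$ lies in the thick subcategory generated by the cone of $\theta$. If $\theta^n=0$, this cone has a shift of $X$ as a summand. Therefore $\thick(i^*i_*X)=\thick(X)$ for $X\in\mathcal D_0$. Since $\omega$ vanishes on $i_*S$, it is nilpotent on $\cN$. The same argument gives $\thick(i_*i^*Y)=\thick(Y)$ for $Y\in\cN$.

(2) Only sufficiency needs a proof. The first condition gives $i^*i_*X\in\thick(i^*i_*\cS)\subseteq\cS$. So $\theta$ is invertible on $X$ in the quotient $\der(\mod\Lambda)/\cS$. We have $\stmod\Lambda=\der(\mod\Lambda)/\per\Lambda$ by \cite{Rickard}. The second condition thus says that, in the quotient by $\cS$, the object $X$ is built from perfect complexes. Then $\theta$ is also nilpotent on $X$, and $X$ vanishes in the quotient.

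(3) Let $\gamma$ be an arrow. The element $\omega$ acts injectively on $\gamma R$, so $i^*(\gamma R)=\gamma R/\omega\gamma R$. This uniserial module is smaller than its projective cover, and $\theta$ vanishes on it. Hence $\mathcal D_0$ strictly contains $\per\Lambda$. If the tree has $e$ edges and exceptional multiplicity $m$, then $\stmod\Lambda$ is standard with Auslander--Reiten quiver $\mathbb ZA_{em}/\tau^e$ \cite{GR}. As $\gcd(em+1,e)=1$, it has no thick subcategories other than zero and itself \cite[Section 5]{Koehler}.
\end{proof}

It remains to classify the thick subcategories of $\cN$. Now $\Gamma$ is the Fuchsian group with core $\Sigma$; note that $\chi(\Sigma)$ is minus the number of edges. Put one marked interval on each boundary circle of $\Sigma$. Their lifts give the set $M$. Let $\mathcal F$ be the topological Fukaya category of this marked surface with its line field.

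\begin{Thm}[Haiden--Katzarkov--Kontsevich {\cite[Sections 3 and 4]{HKK}}]\label{thm:HKK}
\begin{enumerate}
\item A full formal arc system gives a finite-dimensional graded gentle algebra $A'$ with $\mathcal F\simeq\per A'$.
\item The indecomposables of $\mathcal F$ are classified by the graded arcs, and by the primitive graded closed curves with an indecomposable local system. The former are the images of the chords of the universal cover. The latter are the cones $X_\sigma(n,\lambda)$, where the strip $\sigma$ consists of two arcs joining the two sides of the annular cover of the curve. A closed curve can be graded if and only if its winding number is zero.
\item The quotient of $\mathcal F$ by the boundary arcs of some boundary circles is the Fukaya category of the surface in which these circles are marked entirely. \qed
\end{enumerate}
\end{Thm}

\begin{Lemma}\label{lem:fukaya}
The category $\mathcal F$ is of surface type, with $G=\Gamma$.
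\end{Lemma}
\begin{proof}
The arc system lifts to a tree as in Example \ref{ex:tree}, with category $\tilde A$. Take $\hat\A=\mathcal D(\tilde A)$, with induction and restriction along $\tilde A\to A'$. Then (S1) is Theorem \ref{thm:HKK}(2). The strips are primitive since a primitive element of $\Gamma$ generates the stabiliser of its axis.

For (S2), let $\Gamma$ act on the universal cover of a spine of $\Sigma$. This is a tree with space of ends $L$. The winding number $w(h)$ of $h\in\Gamma$ is a sum of contributions of the turns in one period of its axis, and $w(h^{-1})=-w(h)$. Let $s$ be an oriented segment of a line with both ends in $L(\Delta)$. We need a non-trivial element of $\Delta$ with winding number zero whose axis contains $s$.

Choose $1\neq\delta\in\Delta$ with both fixed points beyond the head of $s$. Then $s$ and the reverse of $\delta s$ lie on an oriented line with ends in $L(\Delta)$. So they lie on the oriented axis of some $h\in\Delta$, and we may assume that $h$ translates by more than the length of $s$. The oriented axes of $h$ and of $h'=\delta^{-1}h^{-1}\delta$ both contain $s$. A period of the axis of $hh'$ is therefore the concatenation of periods of $h$ and $h'$, each beginning with $s$. This axis contains $s$, and $w(hh')=w(h)+w(h')=0$.
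\end{proof}

The line field has index $1$ at a vertex and index $1-l/2$ at a face of length $l$. By the Poincar\'e--Hopf formula, a curve bounding a disc with $j$ vertex holes has winding number
\begin{equation}\label{eq:winding}
\pm2(j-1)\qquad\text{or}\qquad\pm(l-2j),
\end{equation}
according as the disc contains no face hole or one face hole, of length $l$. In particular, the face circles carry no bands.

\begin{Prop}\label{prop:N}
The thick subcategories of $\cN$ correspond bijectively to the configurations in $\Sigma$ as in Theorem \ref{thm:graph}(1), together with a set of attached face circles, each bordering one of the regions. Under Proposition \ref{prop:transfer}(1), the subcategories of $\per\Lambda$ are those without attached circles.
\end{Prop}
\begin{proof}
The algebra $R$ is quadratic monomial, hence Koszul. So $\mathbf R\!\Hom_R(S,S)$ is formal. Its cohomology $A$ has the antipaths as a basis, with the arrows in degree one. Thus $\cN\simeq\per A$ \cite{Keller}.

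For each edge $e$ let $d_e$ be the dual arc in $\Sigma$, joining the face circles on its two sides. Let $\mathcal Z\subset\mathcal F$ be the thick subcategory generated by the boundary arcs of the face circles, and let $\mathcal W$ be generated by $\mathcal Z$ and the $d_e$. By Theorem \ref{thm:HKK}(3), the face circles are entirely marked in $\mathcal F/\mathcal Z$. There the morphisms between the $d_e$ have as a basis the identities and the boundary paths along the face circles. These are the antipaths. The arcs $d_e$ are transverse to the line field and can be graded so that each arrow has degree one. There are no higher products, because each component of the complement of the $d_e$ contains a vertex hole. Hence, for a suitable orientation of $\Sigma$, we have $\mathcal W/\mathcal Z\simeq\cN$ up to direct summands. The thick subcategories of $\cN$ thus correspond to those between $\mathcal Z$ and $\mathcal W$.

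The surface retracts onto the union of the face circles and the $d_e$. So the partition of $\mathcal W$ has a single block, consisting of $L$ and all chains over face circles. A thick subcategory contains $\mathcal Z$ if and only if each of these chains lies in one of its blocks. It lies in $\mathcal W$ if and only if the vertex circles are absent and not coloured. The first statement now follows from Theorem \ref{thm:cover} and Proposition \ref{prop:regions}. The colours of a geodesic are the monodromies $\lambda\in k^\times$, by Lemma \ref{lem:colour}.

A complex $X\in\der(\mod\Lambda)$ is perfect if and only if $\Hom^*(X,S)$ is finite-dimensional. By adjunction, $\per\Lambda$ corresponds to the subcategory $\cN'$ of objects $Y$ for which $\Hom^*(Y,Y')$ is finite-dimensional for all $Y'\in\cN$. A band $Y$ in $\mathcal W$ is orthogonal to $\mathcal Z$. So its morphisms are unchanged in $\mathcal W/\mathcal Z$, and it lies in $\cN'$. Hence the interior of $\Sigma$ is the region of $\cN'$. If a face circle were attached, then $\cN'$ would contain an essential simple arc from this circle to itself. Such an arc has infinitely many independent graded endomorphisms, given by the paths around the circle. So no circle is attached.
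\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:tree} and \ref{thm:graph}]
Part (1) of Theorem \ref{thm:graph} is contained in Proposition \ref{prop:N}, and part (2) was proved in Section \ref{sec:stable}. Part (3) follows from Proposition \ref{prop:transfer}(2), Proposition \ref{prop:N} and part (2).

A tree is bipartite and has one face. Every interior simple closed geodesic of $\Sigma$ bounds a disc with $j\geq2$ vertex holes and no face hole. By \eqref{eq:winding} it cannot be coloured. So Theorem \ref{thm:tree} follows from Proposition \ref{prop:transfer}(1) and (3) and Proposition \ref{prop:N}.
\end{proof}

\section{Overview}

In each of the following cases a thick subcategory is given by a set of disjoint regions and the data in the last two columns.

\begin{center}
\begin{footnotesize}
\begin{tabular}{|l|p{2.2cm}|c|p{2.8cm}|p{2.6cm}|}
\hline
category & hypothesis & space & coloured geodesics & face circles\\
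\hline\hline
$\der(\mod\Lambda)$ & Brauer tree & $\Sigma$ & none & detached or attached\\
\hline
$\per\Lambda$ & bipartite or characteristic $2$ & $\Sigma$ & interior, winding number zero & all detached\\
\hline
$\stmod\Lambda$ & $\chi(O)<0$ & $O$ & arbitrary & absent, detached or attached\\
\hline
\end{tabular}
\end{footnotesize}
\end{center}

The first two classifications do not depend on the multiplicities.

\section{Application to blocks of group algebras}

A block with a non-trivial cyclic defect group is Morita equivalent to a Brauer tree algebra \cite{Alperin}. So Theorem \ref{thm:tree} gives the following.

\begin{Thm}
Let $\Lambda$ be a block with a non-trivial cyclic defect group and $e$ simple modules. The thick subcategories of $\der(\mod\Lambda)$ correspond to the sets of disjoint regions in a sphere with $e+2$ holes, where a region bordering one distinguished hole is either attached or detached. There are three of them if $e=1$, and countably infinitely many if $e\geq2$. \qed
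\end{Thm}

Taking the product over the blocks, this classifies the thick subcategories of the bounded derived category of every finite group with cyclic Sylow $p$-subgroups.

\begin{Ex}
Let $\Lambda$ be the group algebra of the symmetric group on three letters in characteristic $3$, so that $e=2$. The interior simple closed geodesics of a sphere with four holes are indexed by $\mathbb P^1(\mathbb Q)$. Each divides the sphere into an inner region and an outer region, the latter bordering the distinguished hole. Besides $0$, $\per\Lambda$ and $\der(\mod\Lambda)$ there are exactly five thick subcategories for each point of $\mathbb P^1(\mathbb Q)$. One is given by the inner region, two by the outer region, and two by both regions.
\end{Ex}

\begin{Thm}
Let $\Lambda$ be a $2$-block with a dihedral defect group and $e$ simple modules. The thick subcategories of $\per\Lambda$ correspond to the sets of disjoint regions in a sphere with $e+2$ holes.
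\end{Thm}
\begin{proof}
By \cite{Erdmann,Holm,Eisele}, the block is derived equivalent to a Brauer graph algebra whose graph is a loop, a loop with one further edge, or a triangle, for $e=1,2,3$ respectively. These graphs are planar, with $e$ vertices and two faces of odd length. By \eqref{eq:winding}, no interior simple closed geodesic has winding number zero. Apply Theorem \ref{thm:graph}(1).
\end{proof}

\end{document}
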